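\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\KH{\mathbb{KH}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\Id{\mathrm{Id}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\ang[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Restriction and Strichartz estimates]{Restriction, Uniform Sobolev and Strichartz Estimates on Non-Trapping Asymptotically Complex Hyperbolic and Asymptotically Symmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stein--Tomas restriction theorem, the uniform Sobolev inequality and global-in-time Strichartz estimates, without loss, on non-trapping manifolds whose curvature converges exponentially to that of a rank one symmetric space. The last two results assume that the bottom of the continuous spectrum is not a resonance. The results apply to non-trapping asymptotically complex hyperbolic metrics, including Bergman and Cheng--Yau metrics of strictly pseudoconvex domains, and to their quaternionic and octonionic analogues.

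This extends theorems of Chen--Hassell and Chen for real hyperbolic ends. The proof uses no compactification of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta\geq0$ be the Laplacian of a complete Riemannian manifold $(X,g)$ of dimension $d\geq3$. On $\RR^d$, the Stein--Tomas theorem bounds the spectral measure of $\sqrt\Delta$ from $L^p$ to $L^{p'}$. The uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS} does the same for the resolvent, and the Strichartz estimates are the counterpart for the Schr\"odinger group. All three involve propagation over infinite time, so they are sensitive to the geometry at infinity.

In this article the model for infinity is a hyperbolic space $\KH$ over the real numbers, complex numbers, quaternions or octonions. Let $\nu=\dim_\RR\mathbb K$, and normalize the metric so that the largest sectional curvature is $-1$. The volume density in polar coordinates is then
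$$
J_0(r)=(\sinh r)^{d-1}(\cosh r)^{\nu-1},
$$
which grows like $e^{Qr}$, where $Q=d+\nu-2$. The spectrum of the Laplacian is $[Q^2/4,\infty)$. We describe manifolds with such ends by their curvature, as is done in \cite{BG} in the real case.

\begin{definition}\label{def}
A complete connected manifold $X$ is \emph{asymptotically symmetric} if it contains a compact domain $X_0$ with smooth convex boundary such that the following hold, with $\rho=\operatorname{dist}(\cdot,X_0)$.
\begin{itemize}
\item[(i)] The outward normal exponential map is a diffeomorphism from $\partial X_0\times(0,\infty)$ onto $X\setminus X_0$, and the sectional curvature is at most $-1/4$ there.
\item[(ii)] All covariant derivatives of the curvature tensor $\mathrm{Rm}$ are bounded, and the injectivity radius tends to infinity with $\rho$.
\item[(iii)] For some $\delta>0$, and a suitable isometric identification of each $T_zX$ with a tangent space of $\KH$, we have $|\mathrm{Rm}-\mathrm{Rm}_{\KH}|+|\nabla\mathrm{Rm}|\leq Ce^{-\delta\rho}$.
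\end{itemize}
It is \emph{non-trapping} if every geodesic leaves every compact set in both directions.
\end{definition}

The main examples beyond $\nu=1$ are the asymptotically complex hyperbolic manifolds; see Section \ref{ss:ex}.

For real hyperbolic ends much is known. Chen and Hassell \cite{CH1,CH2} constructed the high energy resolvent of a non-trapping asymptotically hyperbolic metric with a smooth conformal compactification, and deduced the restriction theorem. Chen \cite{Chen} then obtained global Strichartz estimates, the local ones being due to Bouclet \cite{Bouclet}. We refer to \cite{BGH,HSTZ} for results with trapping, to \cite{DW} for the Klein--Gordon equation, and to \cite{HS} for uniform Sobolev inequalities in constant curvature.

For the other models, Strichartz estimates were proved on the exact spaces by Anker, Pierfelice and Vallarino \cite{APV}, and on certain quotients in \cite{FMM}, by spherical analysis. In variable curvature, Epstein, Melrose and Mendoza \cite{EMM} and Guillarmou and S\'a Barreto \cite{GS} developed scattering theory on asymptotically complex hyperbolic manifolds, and Quan \cite{Quan} described their wave kernel for finite times. High energy resolvent estimates for complex hyperbolic quotients are studied by Cunningham \cite{Cun}, who builds on Quan's extension of Vasy's method. To our knowledge, the three $L^p$ estimates above have remained open for variable curvature metrics with $\nu>1$.

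Put $H=\Delta-Q^2/4$, and let $P_c$ be the projection onto its continuous subspace. We shall see that $H$ is nonnegative and absolutely continuous there. We write $dE(\lambda)$, $\lambda>0$, for the density of the spectral measure of $\sqrt H$ on this subspace. We say that $H$ has a \emph{resonance at zero} if $\ang{(H+\epsilon)^{-1}P_cf,f}$ is unbounded as $\epsilon\downarrow0$ for some $f\in C_c^\infty(X)$. Finally, set
$$
\alpha(p)=\max\Big\{d\Big(\frac1p-\frac1{p'}\Big)-1,\ (d-1)\Big(\frac1p-\frac12\Big)\Big\}.
$$
The two expressions agree at the Stein--Tomas exponent $p=2(d+1)/(d+3)$.

\begin{theorem}\label{thm:res}
Let $X$ be asymptotically symmetric and non-trapping. For $1\leq p<2$,
$$
\|dE(\lambda)\|_{L^p\to L^{p'}}\leq C(1+\lambda)^{\alpha(p)},\qquad\lambda>0.
$$
If there is no resonance at zero, this norm is at most $C\lambda^2$ for $\lambda\leq1$.
\end{theorem}

\begin{theorem}\label{thm:sob}
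Let $X$ be as above, with no resonance at zero. For $2d/(d+2)\leq p<2$,
$$
\|(H-\tau)^{-1}P_c\|_{L^p\to L^{p'}}\leq C(1+|\tau|)^{(\alpha(p)-1)/2},\qquad\tau\in\mathbb C\setminus[0,\infty).
$$
\end{theorem}

Call $(q,\ell)$ \emph{admissible} if it equals $(\infty,2)$, or if $q\geq2$, $\ell>2$ and $2/q+d/\ell\geq d/2$.

\begin{theorem}\label{thm:str}
Let $X$ be as above, with no resonance at zero. For every admissible pair, including the endpoint $(2,2d/(d-2))$,
$$
\|e^{-it\Delta}P_cu\|_{L^q(\RR;L^\ell(X))}\leq C\|u\|_{L^2(X)}.
$$
\end{theorem}

\begin{remark}
The exponent $\alpha(p)$ is optimal. Indeed, integrating Theorem \ref{thm:res} over a unit interval gives Sogge's spectral cluster bound, which is saturated by local quasimodes on any manifold \cite{Sogge}. Even for $\nu=1$ our hypotheses are weaker than those of \cite{CH2,Chen}, since $\delta$ may be arbitrarily small and the metric need have no expansion at infinity.
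\end{remark}

We split the identity into an outgoing part, an incoming part and a compactly supported part. By positivity of $dE$, the three can be estimated separately. This device is taken from Guillarmou, Hassell and Sikora \cite{GHS}; see also \cite{BT,HZ}. The compactly supported part is handled by local smoothing, as in \cite{ST}, and the step from $dE$ to the resolvent follows \cite{GH}. The main difficulty is that the error of an outgoing parametrix, although small at high energy, is produced arbitrarily far out in the end. Weighted $L^2$ estimates therefore do not control it. We control it with a second parametrix, built from the Green function of $\KH$, whose error is large at high energy but decays at infinity.

Section \ref{sec:geo} contains the geometric estimates and an outline of the proof. The two parametrices are constructed in Sections \ref{sec:fixed} and \ref{sec:high}, and the theorems are deduced in Section \ref{sec:proofs}. The appendices state the standard facts that we quote.

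\section{Geometry of asymptotically symmetric ends}\label{sec:geo}

We may decrease $\delta$ whenever convenient, and we assume $\delta<1/4$. By Definition \ref{def}, $X$ has bounded geometry.

\subsection{Examples}\label{ss:ex}
Let $X$ be the interior of a compact manifold with boundary defining function $x$. Let $\theta$ be a contact form on the boundary, and $k$ a metric on $\ker\theta$ compatible with the symplectic form $\frac12d\theta$. A metric is \emph{asymptotically complex hyperbolic} if
$$
g=\frac{dx^2}{x^2}+\frac{k}{x^2}+\frac{\theta^2}{x^4}+O(x^\delta).
$$
The error is measured in the frame $x\partial_x$, $xY_j$, $x^2Y_0$, where the $Y_j$ span $\ker\theta$ and $Y_0$ is the Reeb field. It is required to keep its size under differentiation by this frame. Up to a constant factor, the Bergman and Cheng--Yau metrics of a smooth bounded strictly pseudoconvex domain have this form, by the expansions in \cite{Fef,LM}.

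In Darboux coordinates, Heisenberg dilations show that on balls of any fixed radius $g$ approaches the complex hyperbolic metric in $C^\infty$, at the rate $x^\delta$. For small $x$ the level sets of $x$ are strictly convex. Take $X_0=\{x\geq\epsilon\}$. Outward normal geodesics have no focal points and never return to $X_0$. The normal exponential map is thus a covering of the exterior, and it has one sheet over $\partial X_0$. Since $\rho\leq-\log x+O(1)$, Definition \ref{def} is satisfied. The same reasoning, with nilpotent approximation in place of Darboux coordinates, applies to Biquard's quaternionic and octonionic metrics \cite{Biq} when all derivatives of the error decay.

\subsection{Geodesics}
By Riccati comparison, $\nabla^2\rho\geq c(g-d\rho^2)$ on $\{\rho\geq1\}$. For $a\geq1$, let $\pi_a$ be the projection of $\{\rho\geq a\}$ onto $\{\rho=a\}$ along normal geodesics. It does not increase lengths.

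\begin{lemma}\label{lem:geo}
Let $\gamma:[0,r]\to\{\rho\geq1\}$ be a unit speed geodesic, and let $\rho\circ\gamma$ be smallest at $s_0$. The following hold with constants independent of $\gamma$.
\begin{itemize}
\item[(i)] $\rho(\gamma(s))=\rho(\gamma(s_0))+|s-s_0|+O(1)$.
\item[(ii)] With $a=\rho(\gamma(s))$, the point $\gamma(s)$ is within distance $O(1)$ of $\pi_a\gamma(0)$ if $s\leq s_0$, and of $\pi_a\gamma(r)$ if $s\geq s_0$.
\item[(iii)] If $(\rho\circ\gamma)'(0)\geq-1/2$, then $s_0=O(1)$.
\end{itemize}
Moreover, if $T$ is large, two points are joined by at most one geodesic segment in $\{\rho>T-1\}$.
\end{lemma}

\begin{proof}
Along $\gamma$ we have $\ddot\rho\geq c(1-\dot\rho^2)$. This gives (iii), and also $|\dot\rho|\geq\tanh(c|s-s_0|)$, which gives (i). The component of $\dot\gamma$ orthogonal to $\nabla\rho$ has length at most $2e^{-c|s-s_0|}$. So the projection by $\pi_a$ of the part of $\gamma$ between $\gamma(s)$ and the relevant endpoint has bounded length. This is (ii).

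Suppose $\gamma_1,\gamma_2$ both join $z'$ to $z$, and let $a_1\leq a_2$ be the minima of $\rho$ along them. By (ii), $\pi_az$ and $\pi_az'$ are at distance $O(1)$ for $a=a_2$, hence for $1\leq a\leq a_2$. If $a_2-a_1\geq L$, then the two points of $\gamma_1$ at level $a_1+L$ are at distance $O(1)$, while the arc between them has length $2L+O(1)$. Fix $L$ large, and then $T$ so large that such arcs are minimizing. This is a contradiction, so $a_2-a_1<L$.

It now follows from (i) and (ii) that the two segments, parametrized proportionally to arclength on $[0,1]$, remain at bounded distance from each other. For large $T$ this bound is much smaller than the injectivity radius. The distance between them is then a convex function vanishing at both ends, so $\gamma_1=\gamma_2$.
\end{proof}

Fix such a $T$, and fix $r_0<1/2$ much smaller than the injectivity radius of $X$. Let $\cO$ be the set of pairs $(z,z')$ joined by a geodesic segment which lies in $\{\rho>T\}$ or has length at most $2r_0$. This segment is unique. We denote its length by $r=r(z,z')$ and its initial direction by $\omega\in S_{z'}X$. In polar coordinates about $z'$ the volume form is $J\,dr\,d\omega$. Put
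$$
m=\partial_r\log J=-\Delta r,\qquad m_0=\partial_r\log J_0,\qquad j=(J_0/J)^{1/2}.
$$
All derivatives below act on $z$, and all estimates are uniform in $z'$.

\subsection{Transport equations}

\begin{lemma}\label{lem:tr}
Consider a segment in $\{\rho>T-1\}$, and the part of it where $r\geq r_0/2$.
\begin{itemize}
\item[(i)] We have $|\nabla^kr|\leq C_k$ for $k\geq1$.
\item[(ii)] Let $\mu$ be either $e^{-\delta\rho(z)}$ or $e^{-\delta r}$. Suppose that $\partial_ru=v$, where $\nabla^kv=O(\mu)$ for all $k\geq0$. If $u=O(1)$ and $\nabla^ku=O(\mu)$ for all $k\geq1$ at $r=r_0/2$, then the same holds for $r\geq r_0/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=\nabla r$ and $U=\nabla N$. By comparison, $U$ is bounded and $U\geq1/2$ on $N^\perp$. Assume (i) for the moment. Differentiating $Nu=v$ gives
$$
\nabla_N\nabla^ku+U\cdot\nabla^ku=\nabla^kv+O\Big(\sum_{1\leq i<k}|\nabla^iu|\Big),
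$$
where $U$ acts on each slot in turn. Differentiating only $k-1$ times, we see that the contraction of $\nabla^ku$ with $N$ in any slot is bounded by $|\nabla^{k-1}v|$ and the same sum. Hence
$$
\partial_r|\nabla^ku|\leq-\tfrac12|\nabla^ku|+C\Big(|\nabla^kv|+|\nabla^{k-1}v|+\sum_{1\leq i<k}|\nabla^iu|\Big).
$$
Since $|\partial_r\log\mu|\leq\delta<1/2$, induction on $k$ gives $\nabla^ku=O(\mu)$. The function $u$ is bounded because $\int\mu\,dr=O(1)$, by Lemma \ref{lem:geo}(i).

For (i), differentiate $|\nabla r|^2=1$ in the same way. For $k\geq3$, both $\nabla_N\nabla^kr+U\cdot\nabla^kr$ and the contractions of $\nabla^kr$ with $N$ are polynomials in derivatives of the curvature and lower derivatives of $r$. By induction, $\partial_r|\nabla^kr|\leq-\frac12|\nabla^kr|+C$. The initial values are controlled by bounded geometry.
\end{proof}

\begin{lemma}\label{lem:mean}
After decreasing $\delta$, the following hold on $\cO$. The function $j$ is bounded above and below, and $\nabla^kj=O(e^{-\delta\rho(z)})$ for $k\geq1$. For $r\geq r_0/2$ and $k\geq0$, we have $\nabla^k(m-m_0)=O(e^{-\delta\rho(z)})$. Similarly, on $\{\rho\geq1\}$ the derivatives of $\rho$ are bounded and $\nabla^k(\Delta\rho+Q)=O(e^{-\delta\rho})$.
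\end{lemma}

\begin{proof}
Only segments in $\{\rho>T-1\}$ need attention. In a parallel frame of $N^\perp$ we have $U'+U^2=B$, where $-B$ is the Jacobi operator. By Definition \ref{def}(iii), $B'=O(e^{-\delta\rho})$. Up to $O(e^{-\delta\rho})$, the eigenvalues of $B$ are $1$ and $4$, with multiplicities $d-\nu$ and $\nu-1$. Let $U_1=\sqrt B\coth(r\sqrt B)$. The derivative of this expression with respect to $B$ is bounded uniformly in $r>0$. Thus
$$
\operatorname{tr}U_1=m_0+O(e^{-\delta\rho}),\qquad U_1'+U_1^2=B+O(e^{-\delta\rho}).
$$
The difference $V=U-U_1$ vanishes at $r=0$ and satisfies $V'+UV+VU_1=O(e^{-\delta\rho})$. As $U,U_1\geq1/2$ and $|\dot\rho|\leq1$, we get $V=O(e^{-\delta\rho(z)})$. Therefore $m-m_0=O(e^{-\delta\rho(z)})$.

Moving $z$ a small distance moves the segment by no more than that distance. So this estimate holds on a ball of fixed radius about $z$, on which all derivatives of $m-m_0$ are bounded by Lemma \ref{lem:tr}(i). By interpolation, every derivative is $O(e^{-\delta\rho/2})$. We rename $\delta/2$ as $\delta$. The same interpolation applies to $j-1$ near the diagonal, where $j$ is smooth. Away from the diagonal, apply Lemma \ref{lem:tr}(ii) to $\partial_r\log j=(m_0-m)/2$. The proof for $\rho$ is identical, with $U_1=\sqrt B$.
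\end{proof}

In particular, $J\asymp e^{Qr}$ for $r\geq r_0/2$, and $\{\rho\leq a\}$ has volume $O(e^{Qa})$.

\subsection{Kernels supported in $\cO$}
The next lemma takes the place of the Kunze--Stein phenomenon.

\begin{lemma}\label{lem:KS}
Suppose a kernel supported in $\cO$ is $O(r^{2-d})$ for $r\leq1$ and $O(e^{-ar})$ for $r\geq1$. It defines a bounded operator $L^p\to L^q$ whenever
$$
1<p\leq q<\infty,\qquad\frac1p-\frac1q\leq\frac2d,\qquad a>Q\max\Big(\frac1q,\frac1{p'}\Big).
$$
\end{lemma}

\begin{proof}
The part $r\leq1$ is covered by the local Hardy--Littlewood--Sobolev inequality. For $k\geq1$, let $A_k$ have as kernel the indicator function of $\cO\cap\{k\leq r<k+1\}$. Its norm is at most $1$ from $L^1$ to $L^\infty$, and $O(e^{Qk})$ on $L^1$ and on $L^\infty$.

Fix $z'$, and consider the segments from $z'$ with $s_0\in[i,i+1)$. By Lemma \ref{lem:geo}, at time $i$ they all lie in one ball of bounded radius. By uniqueness of segments and $J\asymp e^{Qr}$, their initial directions form a set of measure $O(e^{-Qi})$. Their endpoints $z$ with $k\leq r<k+1$ therefore fill a volume $O(e^{Q(k-i)})$, and satisfy $\rho(z)=\rho(z')+k-2i+O(1)$. Summing over $0\leq i\leq k$, we find
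$$
A_k(e^{-Q\rho/2})\leq Cke^{Qk/2}e^{-Q\rho/2}.
$$
By Schur's test, $A_k$ has norm $O(ke^{Qk/2})$ on $L^2$. Interpolating the four bounds gives $\|A_k\|_{L^p\to L^q}\leq Cke^{Qk\max(1/q,1/p')}$, and we sum over $k$.
\end{proof}

From now on we fix $p\in[2d/(d+2),2)$, and a smooth positive weight $w$ equal to $e^{-\delta\rho/2}$ on $\{\rho\geq1\}$. We also fix $p_1\in(p,2)$ with $Q(1/p_1-1/2)<\delta/2$. By H\"older's inequality,
\begin{equation}\label{holder}
wL^2\subset L^{p_1},\qquad wL^{p_1'}\subset L^2.
\end{equation}

\subsection{Outline of proof}
Write $R(\lambda)=(H-\lambda^2)^{-1}$ for $\im\lambda>0$. We first transplant the Green function of $\KH$ to $X$ along the segments in $\cO$. By Lemma \ref{lem:mean}, the error maps $L^p$ into $wL^2$. This settles bounded energies, and it gives $L^p\to L^{p'}$ bounds at high energy which lose a fixed power of $\lambda$.

To remove the loss, we microlocalize to rays which start far from $X_0$ and do not point steeply towards it. Such rays stay in the negatively curved region, so a WKB solution is valid for all $r$. Its error is $O(\lambda^{-N})$ from $L^p$ to $L^{p_1}$ for arbitrary $N$, which absorbs the earlier loss. The remaining rays in the end are the time reversals of these. Conjugate points never enter either construction.

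\section{The resolvent at fixed energy}\label{sec:fixed}

\subsection{Parametrix}
Choose $W\in C_c^\infty(X)$ with $0\leq W\leq1/r_0$ and $W=1/r_0$ on $\{\rho\leq T+2\}$. Let $\psi(z,z')=\psi_0(\int W\,ds)$, where the integral is over the segment from $z'$ to $z$, and $\psi_0\in C_c^\infty((-1,1))$ equals $1$ on $[0,1/2]$. Then $\psi=1$ for $r\leq r_0/2$. Also $\psi$ vanishes on segments of length at least $r_0$ which meet $\{\rho\leq T+1\}$, so it extends smoothly by zero outside $\cO$. Since $\partial_r\int W\,ds=W(z)$, Lemma \ref{lem:tr} gives $\nabla^k\psi=O(e^{-\delta\rho(z)})$ for $k\geq1$.

Let $\Phi_\lambda(r)$ be the Green function of $\KH$, recalled in Appendix \ref{app:green}. Let $G(\lambda)$ be the operator with kernel $\Phi_\lambda(r)\,j\psi$. For $r>0$ we have $(H-\lambda^2)\Phi_\lambda=(m_0-m)\Phi_\lambda'$, and this term cancels the one containing $\partial_rj$. Consequently
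\begin{equation}\label{D}
(H-\lambda^2)G(\lambda)=\Id+D(\lambda),\qquad D(\lambda)(z,z')=\Phi_\lambda\,\Delta(j\psi)-2\Phi_\lambda'\,j\,\partial_r\psi.
\end{equation}
The factors multiplying $\Phi_\lambda$ and $\Phi_\lambda'$ are $O(w(z)^2)$, and the second vanishes near the diagonal.

Fix $0<\epsilon<Q(1/p_1-1/2)$. By \eqref{green}, Lemma \ref{lem:KS} and \eqref{holder}, for $a,b\in\{p,p_1\}$ the families
\begin{equation}\label{GD}
G(\lambda):L^a\to L^{b'},\qquad D(\lambda):L^a\to wL^2
\end{equation}
are holomorphic and polynomially bounded in the strip $-\epsilon<\im\lambda<Q+1$. By Cauchy's estimates, their derivatives are polynomially bounded on the real axis. Moreover $D(\lambda)$ is compact on $L^{p_1}$. Indeed, the same estimates show that it is the norm limit of its truncations to $\{\rho(z)\leq L,\ 1/L\leq r\leq L\}$, which have bounded, compactly supported kernels.

\subsection{Continuation across the spectrum}
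We denote transposes by a superscript $t$.

\begin{proposition}\label{prop:mero}
For $a,b\in\{p,p_1\}$, the family $R(\lambda):L^a\to L^{b'}$ continues meromorphically to $\im\lambda>-\epsilon$. For $\im\lambda<Q+1$ it satisfies
\begin{equation}\label{RG}
R=G-G^tD+D^tRD.
\end{equation}
\end{proposition}

\begin{proof}
If $\im\lambda>0$ and $\lambda^2$ is not in the spectrum, then $R(\lambda)$ is bounded between these spaces by Sobolev embedding. Also $G(\lambda)$ maps $C_c^\infty$ to $L^2$. So \eqref{D} gives $R=G-RD$. Transposing gives $R=G^t-D^tR$, and \eqref{RG} follows.

Let $\lambda_1=iQ$, so that $H-\lambda_1^2=\Delta+3Q^2/4$. The image of $C_c^\infty$ under this operator is dense in $L^{p_1}$ \cite{Str}. Hence there is a finite rank operator $Z:L^{p_1}\to C_c^\infty$ such that the compact operator $\tilde D(\lambda)=D(\lambda)-(H-\lambda^2)Z$ has norm less than $1$ on $L^{p_1}$ at $\lambda_1$. By the analytic Fredholm theorem, $R=(G-Z)(\Id+\tilde D)^{-1}$ is meromorphic from $L^{p_1}$ to $L^{p_1'}$. The other cases follow from \eqref{RG}, \eqref{GD} and \eqref{holder}.
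\end{proof}

\subsection{The weighted estimate}
The next estimate is of a well known type \cite{Vodev}. It is our only use of the non-trapping condition.

\begin{lemma}\label{lem:weight}
For $|\re\lambda|$ large and $0\leq\im\lambda\leq1$, we have $\|wR(\lambda)w\|_{L^2\to L^2}\leq C|\lambda|^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $\im\lambda>0$ and $h=1/\re\lambda>0$. Let $F\in C_c^\infty$ and $u=R(\lambda)F$. Choose a smooth function $\Theta=\Theta(\rho)$ with $\Theta=0$ for $\rho\leq1$, $\Theta''>0$ for $\rho>1$, and $\Theta'=2-e^{-\delta\rho}$ for large $\rho$. Then $\nabla^2\Theta\geq0$ everywhere and $\nabla^2\Theta\geq cw^2g$ for $\rho\geq2$. By Lemma \ref{lem:mean}, $\Delta^2\Theta=O(w^2)$. The skew-symmetric operator $A_0=\nabla\Theta\cdot\nabla-\frac12\Delta\Theta$ satisfies
$$
\re\ang{Hu,A_0u}=\int\nabla^2\Theta(\nabla u,\nabla\bar u)-\frac14\int(\Delta^2\Theta)|u|^2.
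$$

By non-trapping, there is a real $a\in C_c^\infty(T^*X)$ with $\{|\zeta|^2,a\}\geq1$ on the unit cosphere bundle over $\{\rho\leq2\}$. To obtain it, integrate a cutoff along forward trajectories, change the sign, and truncate. Let $A=MA_0+ih^{-1}\mathrm{Op}_h(a)$, using a symmetric, compactly supported quantization. For $M$ large, the symbol $M\nabla^2\Theta(\zeta,\zeta)+\frac12\{|\zeta|^2,a\}$ is positive on $|\zeta|=1$, and is at least $cw^2|\zeta|^2$ outside a compact subset of $X$. G\aa rding's inequality \cite{Zw} on a large compact set gives, for small $h$,
$$
\re\ang{Hu,Au}\geq c\|w\nabla u\|^2-Ch^{-1}\|wu\|^2-Ch^2\|wF\|^2.
$$
Pairing the equation with $w^2u$ gives $h^{-2}\|wu\|^2\leq C\|w\nabla u\|^2+Ch^2\|wF\|^2$.

On the other hand, $\re\ang{Hu,Au}\leq|\ang{F,Au}|+\im(\lambda^2)\|u\|\|Au\|$. Pairing the equation with $u$ gives $\im(\lambda^2)\|u\|^2\leq|\ang{F,u}|$ and $\|\nabla u\|^2\leq Ch^{-2}\|u\|^2+|\ang{F,u}|$. Therefore
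$$
\re\ang{Hu,Au}\leq C\|w^{-1}F\|\big(\|w\nabla u\|+h^{-1}\|wu\|\big).
$$
Together these inequalities yield $\|wu\|\leq Ch\|w^{-1}F\|$.
\end{proof}

Inserting this in \eqref{RG}, we find $C_0$ such that, in the same region,
\begin{equation}\label{crude}
\|R(\lambda)\|_{L^a\to L^{b'}}\leq|\lambda|^{C_0},\qquad a,b\in\{p,p_1\}.
\end{equation}

\subsection{The spectral measure at low energy}\label{ss:low}
By Proposition \ref{prop:mero} and \eqref{crude}, $R$ has finitely many poles in $\im\lambda\geq0$. Stone's formula shows that $H$ has finitely many eigenvalues $\tau_i$, and that the rest of its spectrum is absolutely continuous and nonnegative. The eigenprojections $\Pi_i$ map $L^p$ to $L^{p'}$ by Sobolev embedding. Put
$$
R_c(\lambda)=R(\lambda)P_c=R(\lambda)-\sum_i(\tau_i-\lambda^2)^{-1}\Pi_i.
$$
For real $\lambda_0$, the operator $(\lambda^2-\lambda_0^2)R_c(\lambda)$ tends strongly to zero as $\lambda\to\lambda_0$ vertically. So the only possible pole of $R_c$ in $\im\lambda\geq0$ is a simple pole at $0$. It is present exactly when there is a resonance at zero. Hence
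\begin{equation}\label{stone}
dE(\lambda)=\frac{\lambda}{\pi i}\big(R_c(\lambda)-R_c(-\lambda)\big)=\frac{\lambda}{\pi i}\big(R(\lambda)-R(-\lambda)\big)
\end{equation}
is an even, real analytic family of operators $L^p\to L^{p'}$ on $\RR$. If there is no resonance at zero, it is $O(\lambda^2)$ at the origin.

\section{Outgoing parametrix at high energy}\label{sec:high}

In this section $h$ is small and $\lambda$ is real, with $1/2\leq h\lambda\leq4$. We write $\tau=\lambda^2$.

\subsection{Local construction}
Let $\chi\in C_c^\infty((-r_0,r_0))$ be real, even and equal to $1$ near $[-r_0/2,r_0/2]$. Define
\begin{align*}
G_0(\lambda)&=\frac i\lambda\int_0^\infty\chi(s)e^{i\lambda s}\cos(s\sqrt H)\,ds,\\
S(\lambda)&=\int_0^\infty\Big(2\chi'(s)-\frac i\lambda\chi''(s)\Big)e^{i\lambda s}\cos(s\sqrt H)\,ds.
\end{align*}
Both kernels are supported within distance $r_0$ of the diagonal. Integration by parts gives $(H-\lambda^2)G_0=\Id+S$. Hence, on $C_c^\infty$,
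\begin{equation}\label{local}
R=G_0-RS,\qquad dE=-dE\,S.
\end{equation}
As functions of $H$, the operators $\partial_\lambda^kS$ and $\lambda\im G_0$ are $O(\ang{\lambda-\sqrt{H_+}}^{-\infty})$, while $G_0=O(h)$. In terms of the norm
$$
\|f\|_\lambda=\big\|\big(1+h^2(H-\lambda^2)^2\big)^{-1/2}f\big\|_{L^2},
$$
it follows that
\begin{equation}\label{Sbound}
\begin{gathered}
\|Sf\|_{L^2}^2+\lambda|\im\ang{G_0f,f}|\leq C\|f\|_\lambda^2,\\
|\ang{G_0Sf,\tilde f}|\leq Ch\|f\|_\lambda\|\tilde f\|_\lambda.
\end{gathered}
\end{equation}

\subsection{Microlocal partition}
Let $\chi_\infty$ be a real cutoff supported where $\rho$ is large, such that $\chi_0=1-\chi_\infty$ has compact support. Let
$$
\kappa(z',\eta)=\beta(|\eta|)\,\kappa_0\big(\ang{\eta,\nabla\rho}/|\eta|\big).
$$
Here $\beta\in C_c^\infty((0,\infty))$ is real and equals $1$ on $[1/4,8]$, while $\kappa_0$ is smooth, real and odd, with $\kappa_0=-1/2$ on $[-1,-1/2]$. Put $\Gamma=\frac12\chi_\infty+A$, where $A$ has kernel
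$$
(2\pi h)^{-d}\chi(\operatorname{dist}(z,z'))\,\chi_\infty(z')\int_{T_{z'}X}e^{i\ang{\exp_{z'}^{-1}z,\,\eta}/h}\kappa(z',\eta)\,d\eta.
$$
This kernel is purely imaginary. Its integrals in absolute value, in either variable, are bounded uniformly in $h$. So $\Gamma$ is uniformly bounded on every $L^q$, and with $\bar\Gamma f=\overline{\Gamma\bar f}$ we have
\begin{equation}\label{partition}
\Id=\chi_0+\Gamma+\bar\Gamma.
\end{equation}

Call a ray from $z'$ \emph{outgoing} if $z'\in\operatorname{supp}\chi_\infty$ and $\ang{\omega,\nabla\rho}\geq-1/2$. By Lemma \ref{lem:geo}, $\rho(z)\geq\rho(z')+r-C$ along such a ray. We take the support of $\chi_\infty$ so far out that outgoing rays remain in $\{\rho>T+1\}$.

We compute $S\Gamma$ from \eqref{Skernel} by stationary phase. The critical point has $\eta=h\lambda\omega$. Unless $\omega$ is outgoing, the symbol $\chi_\infty(\frac12+\kappa)$ of $\Gamma$ vanishes near this point. Thus
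\begin{equation}\label{SG}
S\Gamma(z,z')=\lambda^{(d-1)/2}e^{i\lambda r}a_+(z,z',\lambda)+O(h^\infty),\qquad\nabla^k\partial_\lambda^la_+=O(h^l),
\end{equation}
where $a_+$ is supported on outgoing rays with $r_0/2\leq r\leq r_0$. The remainder is supported in $r\leq2r_0$, and its $\lambda$-derivatives are also $O(h^\infty)$.

\subsection{Solving along outgoing rays}
For any amplitude $b$,
\begin{equation}\label{wkb}
(H-\lambda^2)\big(e^{i\lambda r}J^{-1/2}b\big)=e^{i\lambda r}J^{-1/2}\big(-2i\lambda\,\partial_rb+\tilde Hb\big),
\end{equation}
where
$$
\tilde H=J^{1/2}HJ^{-1/2}=\Delta+\nabla\log J\cdot\nabla-\Big(\frac12\Delta\log J+\frac14|\nabla\log J|^2+\frac{Q^2}4\Big).
$$
On outgoing rays $e^{-\delta\rho(z)}\leq Ce^{-\delta r}$. By Lemma \ref{lem:mean}, for $r\geq r_0/2$ the function $m-Q$ and the gradient of $\log J-Qr$ are $O(e^{-\delta r})$ there, with all derivatives. Since $\Delta r=-m$, the same holds for the zeroth order term of $\tilde H$. Consequently, if
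\begin{equation}\label{class}
b=O(1),\qquad\nabla^kb=O(e^{-\delta r})\quad(k\geq1),
\end{equation}
then $\tilde Hb$ and all its derivatives are $O(e^{-\delta r})$.

Define $b_0,b_1,\dots$, vanishing for $r\leq r_0/2$, by
$$
-2i\partial_rb_0=J^{1/2}a_+,\qquad2i\partial_rb_n=\tilde Hb_{n-1}.
$$
These functions are supported on outgoing rays. By Lemma \ref{lem:tr}(ii) and induction, each $h^{-l}\partial_\lambda^lb_n$ satisfies \eqref{class}. Given $N$, let $K(\lambda)$ have kernel
\begin{equation}\label{K}
\lambda^{(d-3)/2}e^{i\lambda r}J^{-1/2}b,\qquad b=\sum_{n=0}^{N+d}\lambda^{-n}b_n.
\end{equation}
By \eqref{SG} and \eqref{wkb},
\begin{equation}\label{KE}
(H-\lambda^2)K=S\Gamma+E,\qquad|\partial_\lambda^lE(z,z')|\leq C_lh^N(1+r)^le^{-(Q/2+\delta)r},
\end{equation}
with $E$ supported in $\cO$. The extra decay $e^{-\delta r}$ lets us apply Lemma \ref{lem:KS} with $q\leq2$:
\begin{equation}\label{E}
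\|\partial_\lambda^lE\|_{L^p\to L^{p_1}}+\|\partial_\lambda^lE\|_{L^2\to L^2}\leq C_lh^N.
\end{equation}

\subsection{Mapping properties}
Fix a real $\varphi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$. We abbreviate $\varphi(h\lambda)$ to $\varphi$, and set
$$
\cK(t)=\frac1{2\pi}\int e^{-it\tau}\varphi^2K(\lambda)\,d\tau.
$$

\begin{lemma}\label{lem:K}
We have
$$
\int_\RR\|\cK(t)\|_{L^p\to L^{p'}}\,dt\leq C,\qquad\|\varphi^2K(\lambda)\|_{L^p\to L^{p'}}\leq Ch^{1-(d-1)(1/p-1/2)}.
$$
\end{lemma}

\begin{proof}
The kernel of $\cK(t)$ is an integral in $\lambda$ with phase $\lambda r-t\lambda^2$. The $l$th derivative of its amplitude is $O(h^{l-(d-1)/2}e^{-Qr/2})$. Unless $t>0$ and $r\asymp t/h$, integration by parts bounds the kernel by
\begin{equation}\label{nonstat}
C_Mh^M(r+|t|/h)^{-M}e^{-Qr/2}
\end{equation}
for every $M$. If $r\asymp t/h$, then $t\geq ch$ because $r\geq r_0/2$, and van der Corput's lemma gives the bound $Ch^{-d/2}e^{-Qr/2}$. Hence
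\begin{equation}\label{disp}
\|\cK(t)\|_{L^1\to L^\infty}\leq C_Mh^{-d/2}\ang{t/h}^{-M}.
\end{equation}

Next we bound $\cK(t)$ on $L^2$. By \eqref{KE}, $(H-i\partial_t)\cK$ is the inverse Fourier transform of $\varphi^2(S\Gamma+E)$. As a function of $H$, the operator $\partial_\tau^l(\varphi^2S)$ is $O(h^l\ang{\lambda-\sqrt{H_+}}^{-2})$. The spectral theorem and \eqref{E}, with $N$ large, therefore give
$$
\|(H-i\partial_t)\cK(t)\|_{L^2\to L^2}\leq Ch^{-1}\ang{t/h}^{-2}+C\ang{t}^{-2}.
$$
For $f\in C_c^\infty$, the estimate \eqref{nonstat} and its analogue for $\partial_t\cK$ show that $\cK(t)f$ is a $C^1$ curve in $L^2$ which tends to $0$ as $t\to-\infty$. By Duhamel's formula, $\|\cK(t)\|_{L^2\to L^2}\leq C$. Interpolating with \eqref{disp}, we get
$$
\|\cK(t)\|_{L^p\to L^{p'}}\leq Ch^{-d(1/p-1/2)}\ang{t/h}^{-2}.
$$
Since $d(1/p-1/2)\leq1$, this proves the first claim.

For the second, take a dyadic partition of unity $1=\sum_{k\geq0}\beta_k$ on $\RR$. Write $\varphi^2K=\sum K_k$, where $K_k=\int e^{it\tau}\beta_k(t/h)\cK(t)\,dt$. Then $\|K_k\|_{L^2\to L^2}\leq C2^kh$. By \eqref{K},
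$$
\|\partial_\tau^M(\varphi^2K)\|_{L^1\to L^\infty}\leq C_Mh^{M-(d-3)/2}.
$$
Now $K_k$ is the convolution in $\tau$ of $\partial_\tau^M(\varphi^2K)$ with a function of $L^1$ norm $O((2^kh)^{-M})$, where we take $M=0$ if $k=0$. So $\|K_k\|_{L^1\to L^\infty}\leq C_M2^{-kM}h^{-(d-3)/2}$. We interpolate, and sum over $k$ with $M$ large.
\end{proof}

\subsection{Resolvent from parametrix}

\begin{proposition}\label{prop:out}
On $C_c^\infty(X)$ we have $R(\lambda)\Gamma=G_0(\lambda)\Gamma-K(\lambda)+R(\lambda)E(\lambda)$.
\end{proposition}

\begin{proof}
For $\eta>0$, let $K^\eta$ have kernel $e^{-\eta r}K(z,z')$. If $f\in C_c^\infty$, then $K^\eta f\in L^2$. By \eqref{wkb} at $\lambda+i\eta$, the kernel of $(H-(\lambda+i\eta)^2)K^\eta$ is
$$
e^{-\eta r}\big(S\Gamma+E+2\eta\lambda^{(d-3)/2}e^{i\lambda r}J^{-1/2}\partial_rb\big).
$$
For fixed $h$ this is $O(e^{-(Q/2+\delta)r})$, uniformly in $\eta\leq1$. Applied to $f$, it thus converges to $(S\Gamma+E)f$ in $L^2\cap L^{p_1}$ as $\eta\to0$. Since $R:L^{p_1}\to L^{p'}$ is continuous at $\lambda$, we obtain $K=R(S\Gamma+E)$. Now use \eqref{local}.
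\end{proof}

We take $N$ large compared with $C_0$ and with the polynomial bounds in \eqref{GD}. By \eqref{crude} and \eqref{E},
\begin{equation}\label{RE}
\|RE\|_{L^p\to L^{p'}}\leq Ch.
\end{equation}

\subsection{Summary}
The form $\ang{dE(\lambda)f,f}$ is nonnegative, and is unchanged when $f$ is replaced by $\bar f$. So \eqref{partition} bounds it by three times the sum of its values at $\chi_0f$, $\Gamma f$ and $\Gamma\bar f$. The function $S\chi_0f$ is supported in a fixed compact set. By \eqref{local}, Lemma \ref{lem:weight} and \eqref{Sbound},
\begin{equation}\label{main0}
\ang{dE\,\chi_0f,\chi_0f}=\ang{dE\,S\chi_0f,S\chi_0f}\leq C\|\chi_0f\|_\lambda^2.
\end{equation}
Since $dE=(2\lambda/\pi)\im R$, Proposition \ref{prop:out} and \eqref{Sbound} give
\begin{equation}\label{main1}
\ang{dE\,\Gamma f,\Gamma f}\leq C\|\Gamma f\|_\lambda^2+\frac{2\lambda}\pi\im\ang{(RE-K)f,\Gamma f}.
\end{equation}

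\section{Restriction, Sobolev and Strichartz estimates}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:res}}
First let $p\geq2d/(d+2)$. Bounded $\lambda$ was treated in Section \ref{ss:low}. For large $\lambda$, take $h=1/\lambda$. By \eqref{loc1}, the terms in \eqref{main0} and \eqref{main1} involving $\|\cdot\|_\lambda$ are at most $C\lambda^{\alpha(p)}\|f\|_{L^p}^2$. By Lemma \ref{lem:K} and \eqref{RE}, the remaining term is at most $C\lambda^{(d-1)(1/p-1/2)}\|f\|_{L^p}^2$. This proves the theorem in this range.

Now let $1\leq p<p_0=2d/(d+2)$, and put $s=(1+\lambda)^{-2}$. Then $dE(\lambda)$ is a bounded multiple of $e^{-s\Delta}dE(\lambda)e^{-s\Delta}$. By bounded geometry, $e^{-s\Delta}:L^p\to L^{p_0}$ has norm $O((1+\lambda)^{d(1/p-1/p_0)})$. Since $\alpha(p)=\alpha(p_0)+2d(1/p-1/p_0)$, the result follows from the case $p_0$. \qed

\subsection{Proof of Theorem \ref{thm:sob}}
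Let $\lambda=1/h$ be large. Here $O(\cdot)$ refers to the $L^p\to L^{p'}$ norm, and $\alpha=\alpha(p)$. By Proposition \ref{prop:out}, \eqref{loc3}, Lemma \ref{lem:K} and \eqref{RE}, we have $R(\lambda)\Gamma=O(\lambda^{\alpha-1})$. By \eqref{stone} and Theorem \ref{thm:res}, the same bound holds for $R(-\lambda)\Gamma$, and so for its complex conjugate $R(\lambda)\bar\Gamma$. It therefore holds for $R\chi_\infty$ and, by transposition, for $\chi_\infty R$. The remaining piece is
$$
\chi_0R\chi_0=\chi_0(G_0-G_0S+SRS)\chi_0.
$$
This is $O(\lambda^{\alpha-1})$ by \eqref{loc3}, \eqref{Sbound}, \eqref{loc1} and Lemma \ref{lem:weight}.

Together with Section \ref{ss:low}, this gives $R_c(\lambda)=O(\ang\lambda^{\alpha-1})$ for all real $\lambda$. For $f,\tilde f\in C_c^\infty$, the function $(\lambda+i)^{1-\alpha}\ang{R_c(\lambda)f,\tilde f}$ is holomorphic on the closed upper half plane. It grows at most polynomially, by \eqref{crude} and the spectral theorem. The Phragm\'en--Lindel\"of principle finishes the proof. \qed

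\subsection{Proof of Theorem \ref{thm:str}}
We may replace $\Delta$ by $H$. By interpolation with conservation of the $L^2$ norm, it suffices to treat $(q,\ell)=(2,p')$ with $2d/(d+2)\leq p<2$.

\emph{High frequencies.} We claim that, uniformly for small $h$,
\begin{equation}\label{dyadic}
\|e^{-itH}\varphi(h\sqrt H)P_cu\|_{L^2_tL^{p'}}\leq C\|u\|_{L^2}.
\end{equation}
For $F\in C_c^\infty(\RR\times X)$, let $\hat F(\tau)=\int e^{it\tau}F(t)\,dt$. The dual form of \eqref{dyadic} is
$$
\int\varphi^2\ang{dE(\lambda)\hat F(\lambda^2),\hat F(\lambda^2)}\,d\lambda\leq C\|F\|^2_{L^2_tL^p}.
$$
Apply \eqref{main0} and \eqref{main1} to $f=\hat F(\lambda^2)$, noting that $\bar f$ is the Fourier transform of $\overline{F(-t)}$. The terms involving $\|\cdot\|_\lambda$ are bounded by \eqref{loc2}, applied to $\chi_0F$ and $\Gamma F$. By Parseval's formula, it remains to show that the Fourier multipliers $\varphi^2K$ and $\varphi^2RE$ are uniformly bounded from $L^2_tL^p$ to $L^2_tL^{p'}$.

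For $\varphi^2K$ this follows from Lemma \ref{lem:K} and Young's inequality. For the other, \eqref{RG} gives
$$
\varphi^2RE=\big[\varphi^2(G-G^tD)E\big]+\big[\varphi D^tw^{-1}\big]\,(wRw)\,\big[\varphi w^{-1}DE\big].
$$
The three brackets map $L^p\to L^{p'}$, $L^2\to L^{p'}$ and $L^p\to L^2$ respectively. They are smooth in $\tau$ and supported in an interval of length $O(h^{-2})$. So the integral in $t$ of the norm of each inverse Fourier transform is at most $Ch^{-2}$ times the $C^2$ norm of the bracket. By \eqref{GD} and \eqref{E}, these integrals are $O(h^{N-C})$, $O(h^{-C})$ and $O(h^{N-C})$, with $C$ independent of $N$. On the support of $\varphi$, the multiplier $wRw$ is bounded on $L^2_tL^2$ by Plancherel's theorem. Taking $N$ large proves \eqref{dyadic}.

\emph{Low frequencies.} Let $\varphi_0\in C_c^\infty(\RR)$ be real and even. By Section \ref{ss:low}, $dE(\lambda)$ is smooth, even and $O(\lambda^2)$. Stationary phase gives
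$$
\Big\|\int_0^\infty e^{-it\lambda^2}\varphi_0(\lambda)^2\,dE(\lambda)\,d\lambda\Big\|_{L^p\to L^{p'}}\leq C\ang t^{-3/2}.
$$
By Young's inequality and the $TT^*$ argument, \eqref{dyadic} also holds with $\varphi_0(\sqrt H)$ in place of $\varphi(h\sqrt H)$.

\emph{Summation.} Decompose $P_cu=\sum_{k\geq0}u_k$ orthogonally, with $\sqrt H<2$ on $u_0$ and $2^k\leq\sqrt H<2^{k+1}$ on $u_k$ for $k\geq1$. By density we may assume that the sum is finite. Then $\Delta\asymp4^k$ on $u_k$ for every $k\geq0$. Let $\Psi_s=s\Delta e^{-s\Delta}$. Stein's Littlewood--Paley theorem for Markov semigroups \cite{Stein}, followed by Minkowski's inequality, gives $\|v\|_{L^{p'}}^2\leq C\int_0^\infty\|\Psi_sv\|_{L^{p'}}^2\,ds/s$. Applying the frequency localized estimates to $\Psi_su_k$, we obtain
$$
\|e^{-itH}P_cu\|_{L^2_tL^{p'}}^2\leq C\int_0^\infty\Big(\sum_k\min\big(4^ks,(4^ks)^{-1}\big)\|u_k\|_{L^2}\Big)^2\frac{ds}s\leq C\|u\|_{L^2}^2.
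$$
This completes the proof. \qed

\begin{remark}
The sharp power of $\lambda$ in Lemma \ref{lem:weight} was needed only for the terms containing $\chi_0$. Suppose that $X$ has trapped geodesics, but that $wR(\lambda)w$ is polynomially bounded in the region of that lemma. Then the proofs still give the lossless high energy estimates for $\chi_\infty dE(\lambda)\chi_\infty$ and for $\chi_\infty e^{-itH}\varphi(h\sqrt H)$.
\end{remark}

\appendix

\section{The Green function of the model}\label{app:green}

With $s=Q/2-i\lambda$, the kernel of $(\Delta-Q^2/4-\lambda^2)^{-1}$ on $\KH$ is the radial function
$$
\Phi_\lambda(r)=\frac{\Gamma(\frac s2)\Gamma(\frac{s-\nu+2}2)}{4\pi^{d/2}\Gamma(1-i\lambda)}\,(\cosh r)^{-s}\,{}_2F_1\Big(\frac s2,\frac{s-\nu+2}2;1-i\lambda;\frac1{\cosh^2r}\Big),
$$
where here $\Gamma$ is Euler's function; see \cite{MW}. It is holomorphic for $-1/2\leq\im\lambda\leq Q+1$. In that strip, for $l=0,1$,
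\begin{equation}\label{green}
|\partial_r^l\Phi_\lambda(r)|\leq C\ang\lambda^C\begin{cases}r^{2-d-l},&r\leq1,\\ e^{-(Q/2+\im\lambda)r},&r\geq1.\end{cases}
\end{equation}
Indeed, $J_0^{1/2}\Phi_\lambda$ solves $-v''+q_0v=\lambda^2v$, where $q_0=O(e^{-2r})$ at infinity and $q_0=(d-1)(d-3)/4r^2+O(1)$ at zero. By Stirling's formula, it is a polynomially bounded multiple of the Jost solution $v\sim e^{i\lambda r}$. The Volterra equation for that solution gives \eqref{green} for $r\geq\ang\lambda^{-1}$. The theory of regular singular points, in the variable $\ang\lambda r$, covers smaller $r$.

\section{Estimates at unit scale}

We use four known results, in the notation of Section \ref{sec:high}. They are usually stated on compact manifolds. Finite propagation speed reduces each to a statement about the short time wave parametrix in a coordinate ball, with constants depending on finitely many derivatives of the metric. They therefore hold under bounded geometry; compare \cite{HSTZ}.

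\begin{itemize}
\item By the Hadamard parametrix \cite[Chapter 5]{Sogge},
\begin{equation}\label{Skernel}
S(\lambda)(z,z')=\lambda^{(d-1)/2}e^{i\lambda r}a(z,z',\lambda)+O(\lambda^{-\infty}).
\end{equation}
Here $a$ is a symbol of order zero, uniformly smooth in $(z,z')$ and supported in $r_0/2\leq r\leq r_0$. The remainder may be differentiated.
\item Sogge's cluster estimate \cite{Sogge} states that
$$
\|1_{[k,k+1)}(\sqrt\Delta)f\|_{L^2}^2\leq C(1+k)^{\alpha(p)}\|f\|_{L^p}^2.
$$
\item If $u$ has spectrum in $1/4\leq h\sqrt\Delta\leq8$, then $\|e^{-it\Delta}u\|_{L^2([0,h];L^{p'})}\leq C\|u\|_{L^2}$ for $2\leq p'\leq2d/(d-2)$ \cite{BGT}.
\item The local part of the resolvent satisfies
\begin{equation}\label{loc3}
\|G_0(\lambda)\|_{L^p\to L^{p'}}\leq C\lambda^{\alpha(p)-1},\qquad2d/(d+2)\leq p\leq2.
\end{equation}
This is the parametrix estimate of \cite{DKS,BSSY} at $p=2d/(d+2)$ and of \cite{FS} at $p=2(d+1)/(d+3)$. The other cases follow by interpolation, using the trivial bound at $p=2$. We need it only for Theorem \ref{thm:sob}.
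\end{itemize}

\begin{lemma}
For $2d/(d+2)\leq p<2$,
\begin{align}
\|f\|_\lambda^2&\leq C\lambda^{\alpha(p)}\|f\|_{L^p}^2,\label{loc1}\\
\int\varphi(h\lambda)^2\|\hat F(\lambda^2)\|_\lambda^2\,d\lambda&\leq C\|F\|_{L^2_tL^p}^2.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Since $\alpha(p)\leq1$, we have $\sum_k(1+h|k^2-\lambda^2|)^{-2}(1+k)^{\alpha(p)}\leq C\lambda^{\alpha(p)}$. So the cluster estimate gives \eqref{loc1}.

As $d\lambda\asymp h\,d\tau$, the dual of \eqref{loc2} is the bound $\|v\|_{L^2_tL^{p'}}\leq Ch^{-1/2}\|V\|_{L^2_\tau L^2}$ for
$$
v(t)=\int e^{-it\tau}\varphi\,\big(1+h^2(H-\tau)^2\big)^{-1/2}V(\tau)\,d\tau.
$$
On the part of the spectrum where $h\sqrt\Delta\notin[1/4,8]$, the multiplier is $O(h(1+h^2\Delta)^{-1})$. It is then bounded from $L^2$ to $H^1\subset L^{p'}$, which is more than enough. On the remaining part, the short time Strichartz estimate and Duhamel's formula give, for each interval $I$ of length $h$,
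$$
\|v\|_{L^2(I;L^{p'})}\leq Ch^{-1/2}\big(\|v\|_{L^2(I;L^2)}+h\|(i\partial_t-H)v\|_{L^2(I;L^2)}\big).
$$
We square, sum over a partition of $\RR$ into such intervals, and apply Plancherel's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APV} J.-P. Anker, V. Pierfelice and M. Vallarino, \emph{Schr\"odinger equations on Damek--Ricci spaces}, Comm. PDE \textbf{36} (2011).

\bibitem{BG} E. Bahuaud and R. Gicquaud, \emph{Conformal compactification of asymptotically locally hyperbolic metrics}, J. Geom. Anal. \textbf{21} (2011).

\bibitem{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{Bouclet} J.-M. Bouclet, \emph{Strichartz estimates on asymptotically hyperbolic manifolds}, Anal. PDE \textbf{4} (2011).

\bibitem{BT} J.-M. Bouclet and N. Tzvetkov, \emph{On global Strichartz estimates for non-trapping metrics}, J. Funct. Anal. \textbf{254} (2008).

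\bibitem{BSSY} J. Bourgain, P. Shao, C. D. Sogge and X. Yao, \emph{On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds}, Comm. Math. Phys. \textbf{333} (2015).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004).

\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem{Chen} X. Chen, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds III}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018).

\bibitem{CH1} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I}, Comm. PDE \textbf{41} (2016).

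\bibitem{CH2} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem{Cun} T. Cunningham, \emph{Microlocal analysis and spectral gap for complex hyperbolic manifolds}, arXiv:2609.28853.

\bibitem{DW} W. Dai and C. Wang, \emph{Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications}, arXiv:2610.11827.

\bibitem{DKS} D. Dos Santos Ferreira, C. Kenig and M. Salo, \emph{On $L^p$ resolvent estimates for Laplace--Beltrami operators on compact manifolds}, Forum Math. \textbf{26} (2014).

\bibitem{EMM} C. Epstein, R. Melrose and G. Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. \textbf{167} (1991).

\bibitem{Fef} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974).

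\bibitem{FMM} A. Fotiadis, N. Mandouvalos and M. Marias, \emph{Schr\"odinger equations on locally symmetric spaces}, Math. Ann. \textbf{371} (2018).

\bibitem{FS} R. Frank and L. Schimmer, \emph{Endpoint resolvent estimates for compact Riemannian manifolds}, J. Funct. Anal. \textbf{272} (2017).

\bibitem{GH} C. Guillarmou and A. Hassell, \emph{Uniform Sobolev estimates for non-trapping metrics}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem{GHS} C. Guillarmou, A. Hassell and A. Sikora, \emph{Restriction and spectral multiplier theorems on asymptotically conic manifolds}, Anal. PDE \textbf{6} (2013).

\bibitem{GS} C. Guillarmou and A. S\'a Barreto, \emph{Scattering and inverse scattering on ACH manifolds}, J. Reine Angew. Math. \textbf{622} (2008).

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds}, Anal. PDE \textbf{9} (2016).

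\bibitem{HS} S. Huang and C. D. Sogge, \emph{Concerning $L^p$ resolvent estimates for simply connected manifolds of constant curvature}, J. Funct. Anal. \textbf{267} (2014).

\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, preprint, 2025.

\bibitem{KRS} C. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987).

\bibitem{LM} J. Lee and R. Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. \textbf{148} (1982).

\bibitem{MW} R. Miatello and N. Wallach, \emph{The resolvent of the Laplacian on locally symmetric spaces}, J. Diff. Geom. \textbf{36} (1992).

\bibitem{Quan} H. Quan, \emph{The wave kernel on asymptotically complex hyperbolic manifolds}, arXiv:2308.13752.

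\bibitem{Sogge} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge Univ. Press, 1993.

\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. PDE \textbf{27} (2002).

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{Str} R. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983).

\bibitem{Vodev} G. Vodev, \emph{Local energy decay of solutions to the wave equation for nontrapping metrics}, Ark. Mat. \textbf{42} (2004).

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
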